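# Simultaneous confidence bands and order selection for autoregressions with arbitrary roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let an autoregression of order $d$ be fitted by least squares to $n$ observations. The known simultaneous confidence bands for growing $d$ require a stationary, weakly dependent process. We show that no condition on the characteristic roots is needed. For $d\le \sqrt n/(\log n)^{C}$, the estimator admits a linear expansion and a high-dimensional Gaussian approximation, uniformly over all scalar autoregressions whose characteristic polynomial is bounded on the unit circle. The roots may be stable, unit or explosive, and their number, location and multiplicity may vary with $n$. The same holds for nonexplosive vector autoregressions, whatever their cointegration structure. Four moments suffice in the nonexplosive case. We obtain uniformly valid simultaneous bands, a Gumbel law for the maximal error, and consistent selection of the order and of the relevant lags. The range of $d$ is optimal for least squares, up to the logarithmic factor.

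## 1. Introduction

Let $\{X_t\}$ be an $\mathbb R^m$-valued process satisfying

$$X_t=\Theta_1X_{t-1}+\dots+\Theta_dX_{t-d}+\varepsilon_t. \tag{1.1}$$

Its order $q\le d$ is the largest $j$ with $\Theta_j\neq0$. Its characteristic polynomial and its roots $\rho_k$ are defined by

$$A(z)=\sum_{i=0}^dA_iz^i=\mathbf I-\sum_{i=1}^d\Theta_iz^i,\qquad \det A(z)=\prod_{k=1}^{md}(1-\rho_kz).$$

A root is stable, unit or explosive according as its modulus is less than, equal to or greater than one. Put $x_t=(X_{t-1}^T,\dots,X_{t-d}^T)^T$. The least squares estimator of $\Theta=(\Theta_1,\dots,\Theta_d)$ is

$$\widehat\Theta=\sum_{t=1}^nX_tx_t^T\,G^{-1},\qquad G=\sum_{t=1}^nx_tx_t^T .$$

For a fixed stable model, $\widehat\Theta$ is asymptotically normal (Mann and Wald [21]). Berk [3] and Lewis and Reinsel [19] allowed $d$ to grow. Jirak [14] proved, for $m=1$ and $d=O(n^\delta)$ with $\delta<1/2$, that the largest studentized error has a Gumbel limit. He derived simultaneous confidence bands and order estimators from this. His theorem is stated for the Yule–Walker estimator, which he shows to be equivalent to least squares. It assumes a stationary process whose moving average coefficients are summable at a polynomial rate, uniformly in $n$.

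Trends, seasonal persistence and cointegration all violate this assumption. Without it, the theory splits into cases. Least squares is consistent for every fixed scalar model (Lai and Wei [17]), but its limit theory depends on the configuration of the roots; see Anderson [1] and Chan and Wei [5]. Sims, Stock and Watson [30] showed that coefficients of stationary regressors remain normal in a fixed model with unit roots. This underlies the lag augmentation of Toda and Yamamoto [32] and Dolado and Lütkepohl [9].

Pointwise limits do not justify confidence sets when the roots are unknown, as Mikusheva [22] emphasized. She obtained uniform results with one root near unity. Magdalinos and Petrova [20] use instrumental variables to treat one root anywhere on the real line. For vector processes, Montiel Olea and Plagborg-Møller [23] assume a stable polynomial times a diagonal first-order factor; see Xu [33] for long lags. Holberg and Ditlevsen [11] treat $d=1$, excluding seasonal roots and higher orders of integration. With a fixed unit root factor and growing $d$, model selection is studied by Ing, Sin and Yu [13] and Huang, Ing and Tsay [12]. Sarkar and Rakhlin [28] give error bounds for general roots, with constants depending on the Jordan structure. We know of no distributional approximation that is uniform over all root configurations of a general AR($d$) model, even for fixed $d$.

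The purpose of this paper is to prove such an approximation, with $d$ nearly as large as $\sqrt n$. The matrix $G/n$ may be exponentially large and need not concentrate. Nevertheless its inverse is close to an explicit deterministic matrix, and the stationary theory survives at the scale $n^{-1/2}$. The proof does not separate the process into stable, unit and explosive components. It shows instead that both the forward and the backward innovations are nearly orthogonal to the regressors. The main analytic tool is a bound on the logarithmic energy of the zeros of a bounded polynomial.

## 2. Main results

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm of a matrix, and $|\cdot|_{\max}$ for the largest absolute entry. Integrals without limits are with respect to normalized arc length on the unit circle. For a function on the circle, $|f|_2^2=\int|f|^2$ and $|f|_\infty=\max\|f\|$. Put

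$$K=|A|_\infty,\qquad\text{so that}\qquad 1\le K\le1+\sum_i\|\Theta_i\|.$$

The dimension $m$ and the law of the innovations are fixed. Everything else may depend on $n$.

**Assumption 2.1.** The $\varepsilon_t$ are i.i.d. with mean zero, positive definite covariance $\Omega$ and finite fourth moment. For some $0\le N\le\infty$, relation (1.1) holds for $t>-N$, and $X_t=0$ for $t\le-N$. Here $N=\infty$ means that all roots are stable and $X_t$ is the stationary solution. In addition, one of the following holds:

- (a) $\max_k|\rho_k|\le1$;
- (b) $m=1$, $N\le n$, and $\mathbb Ee^{c|\varepsilon_1|}<\infty$ for some $c>0$. The roots are arbitrary.

By the matrix Fejér–Riesz theorem [26], there is a real matrix polynomial $\tilde A(z)=\sum_{i=0}^d\tilde A_iz^i$ such that

$$\tilde A(1/z)^T\tilde A(z)=A(1/z)^T\Omega^{-1}A(z),\qquad \det\big(z^d\tilde A(1/z)\big)\ne0\quad\text{for }|z|<1. \tag{2.1}$$

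It is unique up to an orthogonal left factor. Define the $md\times md$ matrix $\Sigma$ by its blocks

$$\Sigma_{jk}=\sum_{i=1}^{\min(j,k)}\big(A_{j-i}^T\Omega^{-1}A_{k-i}-\tilde A_{j-i}^T\tilde A_{k-i}\big),\qquad1\le j,k\le d. \tag{2.2}$$

For a stationary process, this is the Gohberg–Semencul formula for the inverse covariance matrix of $x_t$; see [10]. It remains meaningful for arbitrary roots.

Let $\chi$ be a sufficiently large absolute constant. Denote by $\mathcal C_n(K_0)$ the class of all $(d,\Theta,N)$ satisfying Assumption 2.1 and

$$K\le K_0,\qquad 1\le d\le\sqrt n\,(\log n)^{-\chi-10}.$$

**Theorem 2.2.** *With probability tending to one, uniformly over $\mathcal C_n(n)$, the matrix $G$ is invertible and*

$$\Big|\widehat\Theta-\Theta-\frac1n\sum_{t=1}^n\varepsilon_tx_t^T\Sigma\Big|_{\max}\le K\frac dn(\log n)^\chi,\qquad |nG^{-1}-\Sigma|_{\max}\le K^2\frac d{\sqrt n}(\log n)^\chi .$$

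From now on $K_0$ is an arbitrary fixed number. Put $\theta=\operatorname{vec}\Theta\in\mathbb R^r$, where $r=m^2d$, and

$$W=\sqrt n(\widehat\theta-\theta),\qquad\Lambda=\Sigma\otimes\Omega,\qquad\sigma_i^2=\Lambda_{ii},\qquad Z\sim\mathcal N(0,\Lambda).$$

For a rectangle $\mathcal R\subset\mathbb R^r$, let $\mathcal R^\omega$ be its closed $\omega$-neighborhood in the norm $|\cdot|_{\max}$.

**Theorem 2.3.** *Fix $c>0$ and put $\omega=c/\log n$. Uniformly over $\mathcal C_n(K_0)$ and over all rectangles,*

$$P(W\in\mathcal R)\le P(Z\in\mathcal R^\omega)+o(1),\qquad P(Z\in\mathcal R)\le P(W\in\mathcal R^\omega)+o(1).$$

**Remark 2.4.** Explosive roots cannot be admitted without restriction when $m\ge2$, since least squares is inconsistent for $\Theta_1=2\mathbf I$; see Nielsen [24]. The Yule–Walker estimator cannot replace least squares under (b), because its fitted model is always stable.

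**Remark 2.5.** The neighborhoods are needed only because some $\sigma_i$ may be close to zero. Comparing constant terms in (2.1) gives

$$\Sigma_{jj}=\sum_{i<j}\big(A_i^T\Omega^{-1}A_i-\tilde A_i^T\tilde A_i\big)=\sum_{i\ge j}\big(\tilde A_i^T\tilde A_i-A_i^T\Omega^{-1}A_i\big). \tag{2.3}$$

By uniqueness in (2.1), $\tilde A_i=0$ for $i<d-q$. Hence $\Sigma_{jj}\ge\Omega^{-1}$ for $j\le d-q$. For $j>q$ we get $\Sigma_{jj}\ge\tilde A_d^T\tilde A_d$. This is also bounded below, since $\tilde A_d$ is bounded and $|\det\tilde A_d|\ge(\det\Omega)^{-1/2}$ by Jensen's formula. In particular, **if $d\ge2q$, then all $\sigma_i$ are bounded away from zero, whatever the roots.**

Let $\widehat\Omega$ be the residual covariance matrix. Put $\widehat\Lambda=nG^{-1}\otimes\widehat\Omega$ and $\widehat\sigma_i^2=\widehat\Lambda_{ii}$, so that $\widehat\sigma_i/\sqrt n$ is the usual regression standard error. Fix $\alpha\in(0,1)$ and a nonempty set $\mathcal I\subset\{1,\dots,r\}$. Let $\widehat c$ be the $1-\alpha$ quantile of $\max_{i\in\mathcal I}|\widehat Z_i|/\widehat\sigma_i$, where $\widehat Z\sim\mathcal N(0,\widehat\Lambda)$ given the data. Consider the band

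$$\mathcal M=\Big\{\theta:\ \sqrt n\,|\widehat\theta_i-\theta_i|\le\widehat c\,\widehat\sigma_i+\frac1{\log n}\ \text{ for all }i\in\mathcal I\Big\}. \tag{2.4}$$

**Theorem 2.6.**

1. *Uniformly over $\mathcal C_n(K_0)$ and $\mathcal I$, we have $P(\theta\in\mathcal M)\ge1-\alpha-o(1)$, and the width of $\mathcal M$ is $O_P(\sqrt{\log(2d)/n})$.*
2. *On any subclass where $\min_{i\in\mathcal I}\sigma_i$ is bounded away from zero, $P(\theta\in\mathcal M)\to1-\alpha$ uniformly. This holds with or without the term $1/\log n$ in (2.4).*

Thus the unmodified regression band is asymptotically exact whenever $d\ge2q$. Taking for $\mathcal I$ the coefficients of one series in the equation of another gives a uniformly valid test of Granger causality with a growing number of lags.

The Gumbel law of [14] also extends to arbitrary roots.

**Theorem 2.7.** *Let $m=1$. Along any sequence in $\mathcal C_n(K_0)$ with $d\to\infty$ and $\sum_jj\theta_j^2=o(d)$,*

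$$P\Big(a_d^{-1}\Big(\sqrt n\max_{j\le d}\frac{|\widehat\theta_j-\theta_j|}{\widehat\sigma_j}-b_d\Big)\le x\Big)\to\exp(-e^{-x}),$$

*where $a_d=(2\log d)^{-1/2}$ and $b_d=(2\log d)^{1/2}-(8\log d)^{-1/2}(\log\log d+\log\pi)$.*

The condition $\sum_jj\theta_j^2=o(d)$ holds if $q=o(d)$. It also follows from the coefficient conditions in Assumption 2.1 of [14].

For order and subset selection, choose $0<z_n\le\log n$ with $de^{-z_n^2/2}\to0$; for instance, $z_n=\sqrt{\log n}$. Put

$$\widehat{\mathcal S}=\{i:\ \sqrt n|\widehat\theta_i|>z_n\widehat\sigma_i+1/\log n\},$$

and let $\widehat q$ be the largest lag represented in $\widehat{\mathcal S}$.

**Corollary 2.8.** *With probability tending to one, uniformly over $\mathcal C_n(K_0)$,*

$$\{i:\ \sqrt n|\theta_i|>2z_n\sigma_i+3/\log n\}\subset\widehat{\mathcal S}\subset\{i:\theta_i\ne0\}.$$

*On this event $\widehat q\le q$, with equality if some entry of $\Theta_q$ belongs to the set on the left.*

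The bound on $d$ cannot be improved beyond logarithms. The obstruction is the bias that Shaman and Stine [29] computed for fixed $d$.

**Theorem 2.9.** *Let $X_t=\rho X_{t-d}+\varepsilon_t$ be stationary, with standard normal innovations and fixed $\rho\in(0,1)$. If $d\to\infty$ and $d=o(n^{2/3})$, then $\widehat\sigma_d^2\to1-\rho^2$ in probability and*

$$\sqrt n(\widehat\theta_d-\rho)=\xi_n-\rho\frac d{\sqrt n}(1+o_P(1)),\qquad\xi_n\Rightarrow\mathcal N(0,1-\rho^2).$$

*Hence the conclusion of Theorem 2.3 fails for $d\asymp\sqrt n$. If $d/\sqrt{n\log n}\to\infty$ and $d\in\mathcal I$, the coverage of (2.4) tends to zero.*

This is a statement about least squares. We leave open whether another estimator gives bands of the same width, for all roots, when $d\gg\sqrt n$.

## 3. Examples

In this section we evaluate (2.2) in some cases with $m=1$ and $\Omega=1$. Then

$$\tilde A(z)=\pm\prod_{|\rho_k|<1}(z-\bar\rho_k)\prod_{|\rho_k|\ge1}(1-\rho_kz). \tag{3.1}$$

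### 3.1. AR(1)

For $d=1$ we get $\Sigma=\max(1-\theta_1^2,0)$. The Dickey–Fuller and explosive limit laws occur at scales smaller than $n^{-1/2}$, and they are absorbed in the remainder of Theorem 2.2.

### 3.2. A stable and an explosive root

Let $d=2$ and $|\rho_1|<1\le|\rho_2|$. Then

$$\Sigma=(1-\rho_1^2)\begin{pmatrix}1&-\rho_2\\-\rho_2&\rho_2^2\end{pmatrix}.$$

If $|\rho_1|$ stays away from one, both $t$-statistics are asymptotically standard normal, uniformly as $\rho_2$ passes from unit to explosive values.

### 3.3. Seasonal roots

Suppose that all $q$ nonzero roots have modulus at least one. Then $\tilde A=\pm z^{d-q}A$, and $\sum_jZ_jz^j$ has the law of $A(z)\sum_{i=1}^{d-q}\eta_iz^i$ with independent standard normal $\eta_i$. An example is $A(z)=(1-z)(1-z^s)$, for which $K\le4$. The period $s$, and with it the number of unit roots, may grow almost like $\sqrt n$.

## 4. Proofs and ramifications

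The letters $C,c$ denote positive constants, and $n$ is assumed large. We write $\tilde O(x)$ for a quantity bounded by $Cx$ times an absolute power of $\log n$, and use $\tilde O_P(x)$ likewise. All bounds are uniform in $(d,\Theta,N)$, and the powers do not depend on $\chi$.

Replacing $X_t$ by $\Omega^{-1/2}X_t$ changes $K$ by a bounded factor. We may therefore assume $\Omega=\mathbf I$ in the proof of Theorem 2.2 and in its lemmas. Set $\varepsilon_t=0$ for $t\le-N$.

With $L$ the lag operator, we abbreviate $p(L)X$ to $pX$. Thus $AX=\varepsilon$. For an interval $I$ of integers and a scalar sequence $y$, put $\langle u,y\rangle_I=\sum_{t\in I}u_ty_t$ and $\|y\|_I^2=\langle y,y\rangle_I$. The subscript is omitted when $I=[1,n]$. Let $\mathcal P[i,k]$ be the space of real $1\times m$ polynomials involving only $z^i,\dots,z^k$, and put

$$[p]_I^2=\|pX\|_I^2+K^{-2}|p|_2^2 .$$

The rational function $B=\tilde AA^{-1}$ is unitary on the circle. It has no poles in the closed disc: this is clear under (a), and follows from (3.1) under (b). We call

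$$b=\tilde AX=B\varepsilon$$

the backward innovations. They satisfy $\mathbb E|b_t|^2\le m$.

The next two lemmas are proved in Section 5. They hold under Assumption 2.1 whenever $d\le2\sqrt n$ and $K\le n^2$, for every interval $J\subset[1,n]$.

**Lemma 4.1.** $\displaystyle\ \mathbb E\sup_{p\in\mathcal P[1,d]}\frac{|\langle\varepsilon,pX\rangle_J|^2}{[p]_J^2}=\tilde O(d).$

**Lemma 4.2.** $\displaystyle\ \mathbb E\sup_{p\in\mathcal P[0,d-1]}\frac{|\langle b,pX\rangle_J|}{[p]_J}=\tilde O(\sqrt d).$

We also need to know that $\Sigma x_t$ is a bounded filter of the innovations, even when $x_t$ explodes. For $1\le j\le d$ put

$$U_j=\sum_{i=1}^jA_{j-i}^Tz^i,\qquad V_j=\sum_{i=1}^j\tilde A_{j-i}^Tz^i,\qquad g_j=U_j-V_jB=\sum_{i\ge1}g_{j,i}z^i .$$

**Lemma 4.3.**

1. *The $j$th block of $\Sigma x_t$ is $(g_j\varepsilon)_t$.*
2. *We have $\int g_jg_k^*=\Sigma_{jk}$ and $0\le\Sigma\le K^2\mathbf I$.*
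3. *We have $|U_j|_\infty+|V_j|_\infty=\tilde O(K)$ and $\sum_ii|g_{j,i}|^2=\tilde O(K^2d)$.*

*Proof.* Write $z^jA(1/z)^T=U_j+U_j^-$ and $z^j\tilde A(1/z)^T=V_j+V_j^-$, where $U_j^-,V_j^-$ contain only nonpositive powers. By (2.1),

$$g_jA=U_jA-V_j\tilde A=V_j^-\tilde A-U_j^-A .$$

The middle expression contains only positive powers, and the last contains no power above $d$. Reading off the coefficients gives $g_jA=\sum_{k=1}^d\Sigma_{jk}z^k$, which proves the first claim.

On the circle, $z^kA^*=g_k+V_kB+U_k^-$. The rows of $g_j$ are orthogonal to those of $U_k^-$. They are also orthogonal to those of $V_kB$, because $g_jB^*=V_j^--U_j^-B^*$ contains only nonpositive powers. Hence $\int g_jg_k^*=\int g_jAz^{-k}=\Sigma_{jk}$. Moreover, for vectors $c_k$, the row $\sum_kc_k^Tg_k$ is an orthogonal projection of $\sum_kc_k^Tz^kA^*$. This gives $\Sigma\le K^2\mathbf I$.

Since $|\tilde A|_\infty=K$, the bounds on $U_j,V_j$ follow from the logarithmic bound for the Dirichlet kernel. The Taylor coefficients of $B$ satisfy

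$$\sum_kk|B_k|^2=\int\operatorname{tr}(zB'B^{-1})\le md,$$

since the integral counts the zeros of $\det B$ in the disc. Finally, $\sum_{i>d+s}|g_{j,i}|^2\le|V_j|_\infty^2\sum_{k>s}|B_k|^2$. Sum this over $s\ge0$ and add $d|g_j|_2^2$. ∎

**Proof of Theorem 2.2.** Let $p=\sum_jp_jz^j\in\mathcal P[1,d]$ and $y=pX$. Let $h\in\mathcal P[1,d]$ be the Taylor polynomial of degree $d$ of $pA^{-1}$, and put $p'=p-hA\in\mathcal P[d+1,2d]$. Then

$$y=h\varepsilon+y',\qquad y'=p'X,\qquad|p|_2^2+|p'|_2^2=|hA|_2^2\le K^2|h|_2^2 . \tag{4.1}$$

We claim that there is a random variable $\zeta=\tilde O_P(\sqrt d)$ such that, for all $u,p\in\mathcal P[1,d]$,

$$\Big|\langle u\varepsilon,h\varepsilon\rangle-n\int uh^*\Big|\le\zeta|u|_\infty\sqrt n\,|h|_2, \tag{4.2}$$

$$|\langle u\varepsilon,y'\rangle|\le\zeta|u|_\infty(\|y'\|+|h|_2), \tag{4.3}$$

$$|\langle ub,y\rangle|\le\zeta|u|_\infty(\|y\|+|h|_2). \tag{4.4}$$

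For (4.2), put $R_a=\sum_{t=1}^n\varepsilon_t\varepsilon_{t-a}^T-n\mathbf 1_{a=0}\mathbf I$ and $R(z)=\sum_{|a|<d}R_az^a$. For $1\le i,k\le d$, write

$$\sum_{t=1}^n\varepsilon_{t-i}\varepsilon_{t-k}^T-n\mathbf 1_{i=k}\mathbf I=R_{k-i}+R'_{ik}.$$

The boundary term $R'_{ik}$ has second moment $O(d)$ for $i\ne k$, and $O(d^2)$ for $i=k$. The left side of (4.2) is at most $|u|_\infty|h|_2\{|R|_2+(\sum|R'_{ik}|^2)^{1/2}\}$. The expression in braces has second moment $O(nd+d^3)=O(nd)$.

For (4.3) and (4.4), we treat each coordinate of $\varepsilon$ or $b$ separately, so $u$ may be taken scalar. With $\bar y'=y'\mathbf 1_{[1,n]}$,

$$\langle u\varepsilon,y'\rangle=\langle\varepsilon,u(L^{-1})\bar y'\rangle_{\mathbb Z}.$$

The sequence $u(L^{-1})\bar y'$ has norm at most $|u|_\infty\|y'\|$ and is supported on $[1-d,n]$. On $J=[1,n-d]$ it equals $\tilde pX$, where $\tilde p=u(1/z)p'\in\mathcal P[1,2d]$. By (4.1), $[\tilde p]_J\le|u|_\infty(\|y'\|+|h|_2)$. Apply Lemma 4.1 on $J$ with $2d$ in place of $d$, and the Cauchy–Schwarz inequality on the remaining $2d$ points. This proves (4.3).

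Similarly, with $\bar y=y\mathbf 1_{[1,n]}$, we have $\langle ub,y\rangle=\langle L^db,L^du(L^{-1})\bar y\rangle_{\mathbb Z}$. On $J=(d,n]$ the second sequence equals $\tilde pX$ with $\tilde p=z^du(1/z)p\in\mathcal P[0,2d-1]$. The backward innovations for order $2d$ are $L^db$. Hence Lemma 4.2 proves (4.4) in the same way.

For large $\chi$, the event $\zeta\sqrt d\le\sqrt n/10$ has probability tending to one. On this event take $u=h$ in (4.2) and (4.3), and use $|h|_\infty\le\sqrt d|h|_2$. Expanding $\|h\varepsilon+y'\|^2$ gives

$$n|h|_2^2+\|y'\|^2\le2\|y\|^2. \tag{4.5}$$

Thus $[p]_{[1,n]}\le3\|pX\|$ for all $p$. So $G$ is invertible, and Lemma 4.1 yields

$$|G^{-1/2}S|=\tilde O_P(\sqrt d),\qquad S=\sum_{t=1}^nx_t\varepsilon_t^T. \tag{4.6}$$

Now apply (4.2) and (4.3) to the rows of $U_j$, and (4.4) to the rows of $V_j$. Since $\int U_jh^*=\sum_iA_{j-i}^Th_i^T=p_j^T$, we obtain from (4.5)

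$$|\langle g_j\varepsilon,pX\rangle-np_j^T|\le\tilde O_P(K\sqrt d)\,\|pX\|$$

simultaneously for all $j$ and $p$. By Lemma 4.3, this says that

$$\max_{i\le md}\big|G^{1/2}(\Sigma-nG^{-1})\mathbf e_i\big|=\tilde O_P(K\sqrt d), \tag{4.7}$$

where $\mathbf e_i$ are the coordinate vectors. Since $n(\widehat\Theta-\Theta)-S^T\Sigma=S^T(nG^{-1}-\Sigma)$, the first assertion follows from (4.6) and (4.7).

Each entry of $n^{-1}\Sigma G\Sigma$ has the form $n^{-1}\langle g\varepsilon,g'\varepsilon\rangle$, where $g,g'$ are rows of the $g_j$. By Lemma 4.3, its mean differs from the corresponding entry of $\Sigma$ by $\tilde O(K^2d/n)$. It is a quadratic form of rank at most $2n$ and norm $\tilde O(K^2/n)$, so its variance is $\tilde O(K^4/n)$. Summing the variances gives

$$|n^{-1}\Sigma G\Sigma-\Sigma|_{\max}=\tilde O_P(K^2d/\sqrt n).$$

Finally, $nG^{-1}=n^{-1}(nG^{-1})G(nG^{-1})$. Thus (4.7) gives $|nG^{-1}-n^{-1}\Sigma G\Sigma|_{\max}=\tilde O_P(K^2\sqrt{d/n})$, which completes the proof. ∎

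Theorem 2.3 is proved in Section 6, where the Gaussian inequalities (6.2) and (6.3) used below are stated.

**Proof of Theorem 2.6.** By (4.6), $\widehat\Omega-\Omega=\tilde O_P(n^{-1/2})$. Hence, with probability tending to one,

$$|\widehat\Lambda-\Lambda|_{\max}\le(\log n)^{-8},\qquad\max_i|\widehat\sigma_i-\sigma_i|\le(\log n)^{-4}. \tag{4.8}$$

A union bound gives $\widehat c^{\,2}\le2\log(2r/\alpha)$, which proves the claim about the width.

Put $\omega=1/(4\log n)$ and $\mathcal R(x)=\{w:|w_i|\le x\sigma_i,\ i\in\mathcal I\}$. On the event (4.8), the rectangle $\{w:|w_i|\le\widehat c\,\widehat\sigma_i,\ i\in\mathcal I\}$ lies in $\mathcal R(\widehat c)^\omega$. By (6.2), there is a deterministic $\delta_n\to0$ such that $x=\widehat c$ satisfies

$$P(Z\in\mathcal R(x)^{2\omega})\ge1-\alpha-\delta_n .$$

Let $c_*$ be the least $x\ge0$ with this property. It is deterministic, and $\widehat c\ge c_*$ on (4.8). On that event, $W\in\mathcal R(c_*)^{3\omega}$ implies $\theta\in\mathcal M$. Theorem 2.3 now proves part 1.

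For part 2, let $F$ be the distribution function of $\max_{i\in\mathcal I}|Z_i|/\sigma_i$, which is continuous. Use Theorem 2.3, (4.8), (6.2) and (6.3). They show that the distribution function of $\max_{\mathcal I}|W_i|/\widehat\sigma_i$ is uniformly within $o(1)$ of $F$, also after subtracting $1/\log n$ from each $|W_i|$. They also show that the conditional distribution function of $\max_{\mathcal I}|\widehat Z_i|/\widehat\sigma_i$ is uniformly within $o_P(1)$ of $F$. Thus, for any small $\delta>0$, with probability tending to one $\widehat c$ lies between the $1-\alpha\pm\delta$ quantiles of $F$. The claim follows. ∎

**Proof of Theorem 2.7.** We may take $\Omega=1$. Choose integers $s=o(d)$ such that $\delta:=\sum_{i>s}\theta_i^2\to0$. By (3.1), $A$ is the product of $z^d\tilde A(1/z)$ and a finite Blaschke product. Multiplication by a Blaschke product preserves the total sum of squared coefficients and does not increase its partial sums. Therefore

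$$\sum_{i<d-s}\tilde A_i^2\le\delta .$$

By (2.3), $\sigma_j^2\ge1-\delta$ for all $j$. As in the preceding proof, it then suffices to treat $\max_j|Z_j|/\sigma_j$.

Let $u=a_dx+b_d$, so that $dP(|Z_j|>u\sigma_j)\to e^{-x}$. The last $s$ coordinates are therefore negligible. For $k<j\le d-s$ we have $|V_j|_2^2,|V_k|_2^2\le\delta$, and the coefficient of $z^j$ in $U_j-cU_k$ is one. Hence $|g_j-cg_k|_2\ge1-o(1)$ uniformly for $|c|\le2K_0$. Taking for $c$ the regression coefficient of $Z_j$ on $Z_k$, we see that their correlation satisfies $r_{jk}^2\le1-1/(2K_0^2)$. Also $\sum_kr_{jk}^2\le C$, because $\Sigma\le K_0^2\mathbf I$.

By the normal comparison inequality for absolute values [8], replacing these coordinates by independent ones changes the probability by at most

$$C\sum_{k<j}|r_{jk}|\exp\{-u^2/(1+|r_{jk}|)\}.$$

The terms with $|r_{jk}|\le1/4$ contribute at most $d^{3/2-8/5+o(1)}$. There are $O(d)$ other terms, and each is $O(d^{-1-c})$. Both contributions vanish. ∎

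**Proof of Corollary 2.8.** We have $P(|Z_i|\le z_n\sigma_i\text{ for all }i)\ge1-2re^{-z_n^2/2}\to1$. By Theorem 2.3 and (4.8), with probability tending to one, $|W_i|\le z_n\widehat\sigma_i+1/\log n$ for all $i$. Both inclusions follow. ∎

**Proof of Theorem 2.9.** Put $\gamma=(1-\rho^2)^{-1}$, $E=G/n-\gamma\mathbf I$ and $s=S/n$. Both $E$ and $s$ are centered, and their entries have variance $O(1/n)$. Let $\widehat\gamma_k=n^{-1}\sum_{t=1}^nX_tX_{t-k}$. Since the spectral density is bounded, $G_{ik}/n-\widehat\gamma_{|i-k|}$ has $L^2$ norm $O(\sqrt d/n)$. Consequently,

$$\|E\|\le\max_{|z|=1}\Big|\sum_{|k|<d}(\widehat\gamma_{|k|}-\mathbb E\widehat\gamma_{|k|})z^k\Big|+O_P(d^{3/2}/n).$$

Each value of the trigonometric polynomial is a centered Gaussian quadratic form with variance $O(d/n)$. A union bound over a grid of $10d$ points shows that the maximum is $O_P(\sqrt{d/n}\log n)$. So $\|E\|=o_P(1)$. This proves the claim on $\widehat\sigma_d$ and gives

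$$\widehat\theta_d-\rho=\gamma^{-1}s_d-\gamma^{-2}\sum_{k<d}E_{dk}s_k+o_P(d/n).$$

For $k<d$, substituting $\varepsilon_t=X_t-\rho X_{t-d}$ gives $s_k=E_{d,d-k}-\rho E_{dk}+O_{L^2}(\sqrt d/n)$. Combining the equations for $k$ and $d-k$, we get

$$E_{dk}=\gamma(s_{d-k}+\rho s_k)+O_{L^2}(\sqrt d/n).$$

The variables $Y_k=\sqrt{n/\gamma}\,s_k$ have bounded moments of every order. By the martingale central limit theorem, any four of them are asymptotically independent standard normal, uniformly in the indices. Hence $d^{-1}\sum_{k<d}(Y_kY_{d-k}+\rho Y_k^2)\to\rho$ in $L^2$. This proves the expansion, with $\xi_n=\gamma^{-1/2}Y_d$. The last assertion follows from $\widehat c=O(\sqrt{\log n})$. ∎

## 5. Proofs of the auxiliary results of Section 4

Throughout this section, $D=md$, $T=3n$, $R=1+1/T$, and

$$M=\prod_k\max(1,|\rho_k|).$$

By Jensen's formula, $M=|\det\tilde A_d|\le K^m$.

For $Q(z)=\prod_{k=1}^D(1-\beta_kz)$ with all $|\beta_k|<1$, define the energy

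$$\mathcal E(Q)=-\sum_{j,k}\log|1-\beta_j\bar\beta_k| .$$

Partial fractions and Cauchy's determinant give, first for distinct $\beta_k$ and then by continuity,

$$\det\Big(\int z^{j-k}|Q|^{-2}\Big)_{0\le j,k<D}=e^{\mathcal E(Q)}. \tag{5.1}$$

The energy is a sum of $D^2$ terms, but it is nearly linear in $D$ when $Q$ is bounded. This is related to the known fact that a zero on the circle then has multiplicity $O(\sqrt D)$; compare [4].

**Lemma 5.1.** *If all $|\beta_k|\le1/R$, then $\mathcal E(Q)\le CD(1+\log|Q|_\infty)\log^2T$.*

*Proof.* On $|z|<R$ we have $|Q(z)|\le R^D|Q|_\infty\le e|Q|_\infty$. Therefore

$$v=2+\log|Q|_\infty-\log|Q|,\qquad w=\sum_k\operatorname{Re}\frac{1+\beta_kz}{1-\beta_kz}$$

are positive harmonic functions on this disc. In polar coordinates, $w=D+2r\,\partial_rv$. On the unit circle, $w$ is the sum of the Poisson kernels at the points $\bar\beta_k$. Hence

$$\int vw=\sum_kv(\bar\beta_k)=Dv(0)+\mathcal E(Q).$$

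We claim that for $|z|=1$,

$$v(z)\le CD\log T\,\max_{0\le r\le1}\frac{v(rz)}{w(rz)}. \tag{5.2}$$

This is clear if $w(z)\le3D$. Otherwise, since $w(0)=D$, there is an $s\in(0,1)$ with $w(sz)=3D$. Harnack's inequality forces $s\ge R/2$. At the point $sz$ we have $\partial_rv=D/s\ge D$, so the gradient estimate for positive harmonic functions gives

$$D(R-s)\le2v(sz).$$

For $s\le r\le1$, Harnack's inequality gives $\partial_rv(rz)\le w(rz)\le6D(R-s)/(R-r)$. Integrating,

$$v(z)\le v(sz)+6D(R-s)\log T\le(1+12\log T)\,v(sz).$$

As $w(sz)=3D$, this proves (5.2).

By Harnack's inequality, at the cost of a constant we may restrict the maximum in (5.2) to the radii $r=1-2^{-l}$, $0\le l\le\log_2T$. Fix such an $r$, and divide the circle into arcs $J$ of length comparable to $1-r$. On each arc, $v(rz)$ and $w(rz)$ vary by bounded factors. The Poisson formula gives $\int_Jw\le C|J|\,w(rz)$ for $z\in J$. Thus

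$$\int\frac{v(rz)}{w(rz)}\,w(z)\le C\int v(rz)=Cv(0).$$

Multiply (5.2) by $w$, integrate, and sum over the $O(\log T)$ radii. ∎

We apply this to the following polynomial $Q$. Let $\gamma_k=\rho_k$ if $|\rho_k|\le1$, and $\gamma_k=1/\bar\rho_k$ otherwise. Let $\beta_k$ have the argument of $\gamma_k$ and modulus $\min(|\gamma_k|,1/R)$.

Put $a=\det A$. For a scalar polynomial $f$ of degree less than $D$, let $\mathcal H_\tau(f)$ be the sum of squares of the first $\tau$ Taylor coefficients of $f/a$. We identify quadratic forms with their matrices in the monomial basis.

**Lemma 5.2.** *We have $\mathcal E(Q)=\tilde O(d)$, and for $D\le\tau\le T$,*

$$\log\det(\mathbf I+\mathcal H_\tau)\le2\tau\log M+\tilde O(d).$$

*Proof.* Put $a^\circ=\prod_k(1-\gamma_kz)$, so that $|a|=M|a^\circ|$ on the circle. For $|z|=1-1/(2D)$, we have $|1-\beta_kz|\le(1+2D/T)|1-\gamma_kz|$. Since $D^2=O(T)$, it follows that $|Q|\le CK^m$ on this smaller circle. As $Q$ has degree at most $D$, also $|Q|_\infty\le CK^m$. Lemma 5.1 gives the first claim.

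The lower triangular $\tau\times\tau$ Toeplitz matrix of $a$ has determinant one. By Jacobi's identity for complementary minors, $\det\mathcal H_\tau$ therefore equals the Toeplitz determinant of size $\tau-D$ with symbol $|a|^2$. On the circle $|1-\gamma_kz|^2\le R|1-\beta_kz|^2$, so $|a|^2\le M^2R^D|Q|^2$. The same identity for $Q$, together with (5.1), bounds every Toeplitz determinant of $|Q|^2$ by $e^{\mathcal E(Q)}$. Hence

$$\det\mathcal H_\tau\le M^{2\tau}e^{D+\mathcal E(Q)}.$$

Finally, $\mathcal H_\tau\ge K^{-2m}\mathbf I$, so $\mathbf I+\mathcal H_\tau\le(1+K^{2m})\mathcal H_\tau$. ∎

For an interval $I$, put

$$G_I=\sum_{t\in I}x_tx_t^T+K^{-2}\mathbf I,\qquad S_I=\sum_{t\in I}x_t\varepsilon_t^T,\qquad\mathcal L(I)=\log\det G_I .$$

Thus $G_I$ is the matrix of $[\cdot]_I^2$ on $\mathcal P[1,d]$. The first assertion below implies Lemma 4.1.

**Proposition 5.3.** *For every interval $I\subset[1,n+1]$,*

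$$\mathbb E\operatorname{tr}(S_I^TG_I^{-1}S_I)=\tilde O(d). \tag{5.3}$$

*If $I$ has length $l\ge D$ and $I+l\subset[1,n+1]$, then also*

$$\mathbb E\mathcal L(I+l)-\mathbb E\mathcal L(I)\le2l\log M+\tilde O(d). \tag{5.4}$$

The trace in (5.3) is at most $\sum_{t\in I}|\varepsilon_t|^2$. We may therefore assume that $I=(s,t]$ has length at least $D$. Put $\Xi=n+\sum_{|k|\le n+1}|\varepsilon_k|$.

**Proof of Proposition 5.3 under (a).** Here $M=1$. Put $I_0=(s,s+D]$, $I_1=(s,n+1]$ and $\tau=|I_1|$. For $p\in\mathcal P[1,d]$ define

$$y(z)=\sum_{0\le k<\tau}(pX)_{s+1+k}z^k,\qquad e(z)=\sum_{0\le k<\tau}\varepsilon_{s+k}z^k,\qquad\tilde p=z^{-1}p\operatorname{adj}A .$$

The entries of $\tilde p$ have degree less than $D$. Since $aX=(\operatorname{adj}A)\varepsilon$,

$$ay\equiv\tilde pe+f\pmod{z^\tau},$$

where $f$ has degree less than $D$ and is linear in $p$. Only the first $D$ coefficients of $y$ enter $f$, so $|f|_2+|\tilde p|_2\le\Xi^C[p]_{I_0}$. Dividing by $a$, we obtain

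$$[p]_{I_1}^2\le\Xi^C\Big([p]_{I_0}^2+\sum_{i=0}^m\mathcal H_\tau(F_ip)\Big)$$

with linear maps $F_i$ satisfying $|F_ip|_2\le[p]_{I_0}$.

For positive semidefinite matrices, $\det(\mathbf I+\sum P_i)\le\prod\det(\mathbf I+P_i)$. For a contraction $F$, $\det(\mathbf I+F^T\mathcal H_\tau F)\le\det(\mathbf I+\mathcal H_\tau)$. Working in a $G_{I_0}$-orthonormal basis and using Lemma 5.2, we conclude that

$$\mathbb E\{\mathcal L(I_1)-\mathcal L(I_0)\}\le CD\,\mathbb E\log\Xi+\tilde O(d)=\tilde O(d). \tag{5.5}$$

Since $I_0\subset I$ and $I+l\subset I_1$, this proves (5.4).

For (5.3) we use the recursion of Lai and Wei [16]. For $k\ge s+D$, put $G_k=G_{(s,k]}$ and $S_k=S_{(s+D,k]}$. Given the innovations before time $k$, the matrix $G_k$ is known. For $k>s+D$, the conditional mean of $\operatorname{tr}(S_k^TG_k^{-1}S_k)$ is thus

$$\operatorname{tr}(S_{k-1}^TG_k^{-1}S_{k-1})+m\,x_k^TG_k^{-1}x_k\le\operatorname{tr}(S_{k-1}^TG_{k-1}^{-1}S_{k-1})+m\log\frac{\det G_k}{\det G_{k-1}} .$$

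Sum over $k$ and use (5.5). The remaining part $S_{I_0}$ contributes $O(d)$ by the trivial bound. ∎

With explosive roots, $\mathcal L(I)$ can be of order $n$, and this argument fails. We replace it by a mixture over a family of regularizing matrices.

**Proof of Proposition 5.3 under (b).** Now $D=d$. Put $\lambda=\log^2n$ and $\tau=t+N$. Call an event *typical* if its probability is at least $1-e^{-c\lambda}$. Typically $\max_{|k|\le n+1}|\varepsilon_k|\le\lambda$.

For $p\in\mathcal P[1,d]$ put $\tilde p=p/z$ and

$$y(z)=\sum_{0\le k<\tau}(pX)_{k+1-N}z^k,\qquad e(z)=\sum_{0\le k<\tau}\varepsilon_{k-N}z^k .$$

Then

$$Ay=\tilde pe+z^\tau f,\qquad|f|_2\le\Xi^C[p]_I, \tag{5.6}$$

because only the last $d$ coefficients of $y$ enter the polynomial $f$. The identity also gives $G_I\le\Xi^C(\mathbf I+\mathcal H_\tau)$. By Lemma 5.2,

$$\mathcal L(I)\le2\tau\log M+Cd\log\Xi+\tilde O(d). \tag{5.7}$$

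*Step 1: a small ball bound.* Let $\mathcal U$ be the set of $k$ with $\tau\min(\log|\rho_k|,1)\ge\lambda$. Since $\log M=O(\log n)$,

$$\tau\sum_{k\in\mathcal U}\log|\rho_k|\ge\tau\log M-\tilde O(d). \tag{5.8}$$

We claim that typically

$$\prod_{k\in\mathcal U}|e(1/\rho_k)|\ge e^{-\tilde O(d)}. \tag{5.9}$$

We use a lacunary subsequence, as in Tao and Vu [31]. Let $\{\varepsilon'_k\}$ be an independent copy of the innovations. Choose $c_0\in(0,1)$ with $P(c_0\le|\varepsilon_1-\varepsilon_1'|\le1/c_0)>0$, and $c_1$ with $e^{-c_1}\le c_0^2/4$. For $\rho=\rho_k$, $k\in\mathcal U$, put

$$h=\lceil c_1/\min(\log|\rho|,1)\rceil,\qquad J=\lfloor\lambda/(2c_1+2)\rfloor .$$

Then $hJ<\tau$, $|\rho|^{-h}\le e^{-c_1}$, and $|\rho|^{-hJ}\ge e^{-\lambda(1+\log|\rho|)}$.

Condition on the unordered pairs $\{\varepsilon_i,\varepsilon_i'\}$. Then $e(1/\rho)$ is a constant plus a sum with independent uniform signs. Typically, at least $cJ$ of the indices $i=jh-N$, $1\le j\le J$, satisfy $c_0\le|\varepsilon_i-\varepsilon_i'|\le1/c_0$. Fix the signs at all other indices. Distinct choices of the remaining signs give values at distance at least $c_0|\rho|^{-hJ}/2$ from each other. At most one of these values has modulus below $c_0|\rho|^{-hJ}/4$. A union bound over $k$ proves (5.9).

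*Step 2: reduction modulo the explosive factor.* Work in the Hardy space of square summable real power series. Let $\mathcal K$ be the orthogonal complement of the multiples of $\prod_{k\in\mathcal U}(1-\rho_kz)$, and let $\Pi$ be the projection onto $\mathcal K$. For $k\in\mathcal U$ we have $\beta_k=1/\bar\rho_k$. The space $\mathcal K$ consists of the polynomials of degree less than $|\mathcal U|$, divided by $\prod_{\mathcal U}(1-\beta_kz)$. If $\mathcal U$ is empty, then $\mathcal K=\{0\}$ and determinants on $\mathcal K$ equal one.

For bounded analytic $u$, define $\Pi_u:\mathcal K\to\mathcal K$ by $\Pi_ug=\Pi(ug)$. We use the standard properties of these operators [27]:

$$\Pi(ug)=\Pi_u\Pi g,\qquad\Pi_{uu'}=\Pi_u\Pi_{u'},\qquad\|\Pi_u\|\le|u|_\infty,\qquad\det\Pi_u=\prod_{k\in\mathcal U}u(1/\rho_k).$$

Moreover, $\Pi_u$ depends only on $\Pi u$. On the circle, the diagonal of the reproducing kernel of $\mathcal K$ is

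$$\sum_{k\in\mathcal U}\frac{1-|\beta_k|^2}{|1-\beta_kz|^2}\le d(2T+1).$$

Hence $|u|_\infty\le n|u|_2$ for $u\in\mathcal K$.

Consider truncation to degree less than $d$ on the space $\mathcal P[0,d-1]/Q$, which contains $\mathcal K$. It is a contraction, and by (5.1) the product of its singular values is $e^{-\mathcal E(Q)/2}$. Its restriction to $\mathcal K$ is the adjoint of $\Pi:\mathcal P[0,d-1]\to\mathcal K$. By interlacing, the product of the $|\mathcal U|$ singular values of the latter map is at least $e^{-\mathcal E(Q)/2}$.

*Step 3: the regularizing matrices.* For $\xi\in\mathcal K$, define a quadratic form on $\mathcal P[1,d]$ by

$$\Gamma_\xi(p)=n^{-C_0}\big(|p|_2^2+|\Pi_z^{-\tau}\Pi_\xi\Pi\tilde p|_2^2\big).$$

For fixed $\xi$ it is deterministic. Let $\nu$ be the uniform distribution on the ball of radius $n$ in $\mathcal K$. Consider the random set

$$\mathcal V=\{\Pi e+\Pi_eu:\ u\in\mathcal K,\ |u|_2\le1/(2n)\}.$$

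Typically it lies in that ball, and by (5.9),

$$\nu(\mathcal V)=|\det\Pi_e|\,(2n^2)^{-|\mathcal U|}\ge e^{-\tilde O(d)}. \tag{5.10}$$

For $\xi\in\mathcal V$ we have $\Pi_\xi=\Pi_{1+u}\Pi_e$, and the singular values of $\Pi_{1+u}$ lie in $[1/2,3/2]$. Applying $\Pi$ to (5.6) gives $\Pi_z^{-\tau}\Pi_e\Pi\tilde p=-\Pi f$. Hence, for large $C_0$, typically all $\xi\in\mathcal V$ satisfy

$$\Gamma_\xi\le G_I,\qquad\log\det\Gamma_\xi\ge2\tau\log M-\tilde O(d). \tag{5.11}$$

The second inequality follows from $\det(\mathbf I+F^TF)\ge\det(FF^T)$ with $F=\Pi_z^{-\tau}\Pi_\xi\Pi$, using (5.8), (5.9), Step 2 and Lemma 5.2.

By (5.7) and (5.11), typically $\mathcal L(I)=2\tau\log M+\tilde O(d)$. Always $|\mathcal L(I)|\le Cn\log\Xi$, so the exceptional event is negligible in expectation. Thus $\mathbb E\mathcal L(I)=2(t+N)\log M+\tilde O(d)$, which proves (5.4).

*Step 4: the mixture.* The inequality $e^{x-x^2/2}\le1+x+x^2/2$ gives $\mathbb E\exp\{x\varepsilon_1-x^2(\varepsilon_1^2+1)/2\}\le1$; see [2]. Put $G'=\sum_{k\in I}(\varepsilon_k^2+1)x_kx_k^T$. Successive conditioning yields $\mathbb E\exp(v^TS_I-v^TG'v/2)\le1$ for every $v\in\mathbb R^d$. Following the method of mixtures [7], integrate over $v\sim\mathcal N(0,\Gamma_\xi^{-1})$. This gives $\mathbb EY_\xi\le1$, where

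$$Y_\xi=\Big(\frac{\det\Gamma_\xi}{\det(\Gamma_\xi+G')}\Big)^{1/2}\exp\Big\{\tfrac12S_I^T(\Gamma_\xi+G')^{-1}S_I\Big\}.$$

By Fubini's theorem and Markov's inequality, typically $\int Y_\xi\,\nu(d\xi)\le e^\lambda$. By (5.10), some $\xi\in\mathcal V$ then has $\log Y_\xi\le\tilde O(d)$. For this $\xi$ we have $\Gamma_\xi+G'\le(2+\lambda^2)G_I$. So (5.7) and (5.11) give $S_I^TG_I^{-1}S_I=\tilde O(d)$. On the exceptional event use the trivial bound. This proves (5.3). ∎

The backward innovations are in general not martingale differences in either direction of time. We control them through a determinant identity that is familiar from least squares ladder algorithms [18].

**Proof of Lemma 4.2.** Let $I\subset[1,n]$ have length $l$, and equip $\mathcal P[0,d]$ with the norm $[\cdot]_I$. Let $H$ and $H'$ be the Gram matrices of the rows of $A$ and of $\tilde A$. Let $\Delta$ be the Gram matrix of the projections of the rows of $A$ onto $\mathcal P[1,d]$. Let $\Delta'$ be that of the projections of the rows of $\tilde A$ onto $\mathcal P[0,d-1]$. Then

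$$\kappa_I:=\sup_{p\in\mathcal P[0,d-1]}\frac{|\langle b,pX\rangle_I|}{[p]_I}\le\sqrt{\operatorname{tr}\Delta'}+1 .$$

Also $\mathbb E\operatorname{tr}H'\le\mathbb E\operatorname{tr}H\le m(l+1)$, and $\mathbb E\operatorname{tr}\Delta=\tilde O(d)$ by (5.3).

The Gram matrix of $\mathcal P[0,d-1]$ is $G_{I+1}$. Compute the Gram determinant of $\mathcal P[0,d]$ by Schur complements in two ways. Since $A_0=\mathbf I$ and $|\det\tilde A_d|=M$, we get

$$\det(H-\Delta)\det G_I=M^{-2}\det(H'-\Delta')\det G_{I+1}. \tag{5.12}$$

For positive definite $F$, put $\varphi(F)=\operatorname{tr}F-m-\log\det F\ge0$. Take $F=(H-\Delta)/l$. Combining $\varphi((H'-\Delta')/l)\ge0$ with (5.12) gives

$$\operatorname{tr}\Delta'\le\operatorname{tr}(H'-H)+\operatorname{tr}\Delta+l\varphi(F)+l\{\mathcal L(I+1)-\mathcal L(I)-2\log M\}. \tag{5.13}$$

The term $K^{-2}|p|_2^2$ in the norm ensures $F\ge n^{-5}\mathbf I$. Therefore

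$$\varphi(F)\le C\log n\,\min(\|F-\mathbf I\|,\|F-\mathbf I\|^2)\le C\log n\,\big(\|H/l-\mathbf I\|^2+\operatorname{tr}\Delta/l\big).$$

By the fourth moment assumption, $\mathbb E\,l\varphi(F)=\tilde O(d)$.

Now suppose that $I+l\subset[1,n+1]$. Take expectations in (5.13) and average over the intervals $I+i$, $0\le i<l$. The last term telescopes, and (5.4) yields

$$\frac1l\sum_{0\le i<l}\mathbb E\kappa_{I+i}=\tilde O(\sqrt d) \tag{5.14}$$

for $l\ge D$. For $l<D$ the same bound follows from $\Delta'\le H'$.

It remains to pass from these averages to the given interval $J=(s,t]$. For $s\le k\le t$, put $\Phi(k)=\langle b,pX\rangle_{(s,k]}/[p]_J$. Consider a block $\{k,\dots,k+2l-1\}\subset[s,t]$. The means of $\Phi$ over its two halves differ by at most $l^{-1}\sum_{i<l}\kappa_{(k,k+l]+i}$. This bound does not depend on $p$, and by (5.14) its expectation is $\tilde O(\sqrt d)$.

By repeated halving, the value of $\Phi$ at a given point of a block of length $2^j$ differs from the block mean by at most a sum of $j$ such bounds. Let $2^j$ be the largest power of two not exceeding $t-s+1$. The first and last blocks of this length in $[s,t]$ have a common point. Hence $|\Phi(t)-\Phi(s)|$ is at most a sum of $O(\log n)$ such bounds, attached to deterministic blocks. Taking expectations completes the proof. ∎

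## 6. Gaussian approximation

We use three facts from Chernozhukov, Chetverikov and Kato [6]. Let $\mathcal R\subset\mathbb R^r$ be a rectangle and $0<\omega<1$.

First, composing a smooth step with a smooth maximum gives a function $f$ with

$$\mathbf 1_{\mathcal R}\le f\le\mathbf 1_{\mathcal R^\omega},\qquad\sum_{i_1,\dots,i_k}|\partial_{i_1}\cdots\partial_{i_k}f|\le C\omega^{-k}\log^{k-1}(2r),\quad k=1,2,3. \tag{6.1}$$

Second, centered Gaussian vectors $Z,Z'$ with covariances $\Lambda,\Lambda'$ satisfy

$$P(Z'\in\mathcal R)\le P(Z\in\mathcal R^\omega)+C|\Lambda-\Lambda'|_{\max}\,\omega^{-2}\log(2r). \tag{6.2}$$

This follows from (6.1) by Gaussian interpolation.

Third, if every coordinate constrained by $\mathcal R$ has variance at least $\sigma^2$, then Nazarov's inequality gives

$$P(Z\in\mathcal R^\omega\setminus\mathcal R)\le C\sigma^{-1}\omega\sqrt{\log(2r)}. \tag{6.3}$$

In this section $K\le K_0$. By Lemma 4.3, $\Sigma x_t$ is a linear function of the innovations before time $t$. Let $\xi_t$ be obtained from it by deleting the innovations with nonpositive index, and put

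$$W^0=n^{-1/2}\sum_{t=1}^n\xi_t\otimes\varepsilon_t .$$

By the third part of Lemma 4.3, each coordinate of $n^{-1/2}\sum_t(\Sigma x_t)\otimes\varepsilon_t-W^0$ has second moment $\tilde O(d/n)$. The same lemma gives

$$|\operatorname{Cov}(W^0)-\Lambda|_{\max}=\tilde O(d/n). \tag{6.4}$$

The following proof combines Lindeberg's method with Gaussian integration by parts, as in Nourdin, Peccati and Reinert [25] and Koike [15].

**Theorem 6.1.** *For $f$ as in (6.1), $\ |\mathbb Ef(W^0)-\mathbb Ef(Z)|=\tilde O(\omega^{-3}n^{-1/8})$.*

*Proof.* Stack $\Omega^{-1/2}\varepsilon_1,\dots,\Omega^{-1/2}\varepsilon_n$ into a vector $\eta$ with blocks $\eta_1,\dots,\eta_n$. Then $W^0_i=\frac12\eta^TH_i\eta$, where $H_i$ is symmetric and has zero diagonal blocks. By Lemma 4.3, $\|H_i\|=\tilde O(n^{-1/2})$.

Replace the $\eta_s$ one at a time by standard Gaussian vectors. The vector $W^0$ is affine in $\eta_s$. The gradient $\nabla_sW_i^0$ is a linear form in the other blocks, with fourth moment $\tilde O(n^{-2})$. Hence

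$$\mathbb E\max_i|\nabla_sW_i^0|^3=\tilde O(d^{3/4}n^{-3/2}).$$

In Taylor's formula the terms of order at most two cancel. The total replacement error is therefore $\tilde O(\omega^{-3}d^{3/4}n^{-1/2})=\tilde O(\omega^{-3}n^{-1/8})$.

Now let $\eta$ be Gaussian and independent of $Z$, and put $Y_s=\sqrt sW^0+\sqrt{1-s}Z$. Since $\operatorname{tr}H_i=0$, integration by parts gives

$$\frac d{ds}\mathbb Ef(Y_s)=\frac12\sum_{i,k}\mathbb E\Big[\big(\tfrac12\eta^TH_iH_k\eta-\Lambda_{ik}\big)\,\partial_i\partial_kf(Y_s)\Big].$$

The quadratic form $\frac12\eta^TH_iH_k\eta$ has mean $\operatorname{Cov}(W_i^0,W_k^0)$ and variance $\tilde O(1/n)$. Gaussian quadratic forms have exponential tails on the scale of their standard deviation. Together with (6.4), this gives

$$\mathbb E\max_{i,k}\big|\tfrac12\eta^TH_iH_k\eta-\Lambda_{ik}\big|=\tilde O(n^{-1/2}).$$

Integrate over $s\in[0,1]$ and use (6.1). ∎

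**Proof of Theorem 2.3.** By Theorem 2.2 and the second moment bound preceding (6.4), for large $\chi$ we have $|W-W^0|_{\max}\le(\log n)^{-2}$ with probability tending to one. Apply Theorem 6.1 to the rectangle $\mathcal R^{\omega/2}$, with smoothing width $\omega/2$. This gives

$$P(W\in\mathcal R)\le P(W^0\in\mathcal R^{\omega/2})+o(1)\le P(Z\in\mathcal R^\omega)+o(1).$$

In the same way, $P(Z\in\mathcal R)\le P(W^0\in\mathcal R^{\omega/2})+o(1)\le P(W\in\mathcal R^\omega)+o(1)$. ∎
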